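# OPTIMAL STORAGE CAPACITY WITH WIDE RETRIEVAL IN THE EXTREMELY DILUTED HOPFIELD MODEL

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how many random patterns a Hopfield network of $N$ neurons can recall without error when each neuron keeps only $K$ of its Hebbian synapses, $1\ll K\ll N$. We give a polynomial-time dilution prescription, which leaves the surviving couplings unchanged, and prove that its critical storage capacity per synapse is $(1+o(1))\log_2(N/K)$. Below this load the zero temperature parallel dynamics recovers every pattern exactly from random noise of any prescribed level under 50%. Above it, no network with $K$ synapses per neuron has the patterns as fixed points, whatever its couplings. Thus neither the Hebb rule nor the demand for wide retrieval costs any capacity at leading order.

**keywords: Hopfield Model; extreme dilution; storage capacity; basins of attraction; spatial coupling**

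## 1 Introduction

An associative memory must make its patterns stable, and it must restore them from distorted versions. The Hopfield Model [1] does both with two-state neurons and couplings fixed by the Hebb rule. When $P$ random patterns are stored with $K$ synapses per neuron, the load is

$$\alpha=P/K .$$

If some retrieval errors are tolerated, mean-field theory gives the critical value $\alpha_c\approx0.138$ for the fully connected network [2] and $\alpha_c=2/\pi$ for random, asymmetric, extreme dilution [3].

The capacity grows when the surviving synapses are chosen with knowledge of the patterns. Akcan and Gündüç [4] kept the $K$ strongest synapses of each neuron. From simulations with 10% initial noise and $N\le800$ they estimated $\alpha_c\approx1.6$ at extreme dilution. Related prescriptions were studied in [5–7]. For the deletion of weak synapses, Mimura, Kimoto and Okada [8] derived

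$$\alpha_c\simeq\frac4\pi\ln\frac NK\approx1.273\,\ln\frac NK$$

by a non-rigorous signal-to-noise method. This is the largest asymptotic value we know for a diluted Hebbian network, and it refers to retrieval with errors. Emina and Kropff [9] optimized the connectivity numerically. There are also replica calculations at fixed $K/N$, with free couplings [10, 11] or random couplings [12]. These address the stability of the patterns rather than their retrieval.

Stability and retrieval usually compete. In Gardner's randomly diluted network with maximally stable couplings, the patterns are stable up to $\alpha=2$. Retrieval from an arbitrary positive overlap, called wide retrieval, stops at $\alpha\approx0.42$ [13].

In this work we show that a suitable dilution removes this competition. With Hebbian couplings, error-free recall and any noise level below one half, we obtain

$$\alpha_c\simeq\log_2\frac NK\approx1.443\,\ln\frac NK ,$$

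and we show that this value cannot be improved.

The construction uses several known ideas. Choosing synapses one at a time from fresh groups of candidates resembles the encoder of [14]. The choice is guided by Föllmer's drift [15]. Remaining errors are removed with a barrier potential in the spirit of [16], treating its largest terms separately as in [17]. The layers, as in [18], provide independence. Retrieval spreads from a seed, as in spatially coupled codes and compressed sensing [19]. Spatial coupling was applied to memories with structured patterns in [20]. In our network each pattern has its seed in its own part of the system, so the cost of seeding is shared among all neurons.

Section 2 defines the model and the prescription. Section 3 states and proves the results, and Section 4 concludes.

## 2 Model and the Method

The pattern bits $\xi_i^\mu=\pm1$, $i\le N$, $\mu\le P$, are independent and unbiased. The dynamics and the couplings are

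$$S_i(t+1)=\mathrm{Sign}\Big(\sum_{j\ne i}J_{ij}S_j(t)\Big),\qquad J_{ij}=C_{ij}\sum_{\mu=1}^P\xi_i^\mu\xi_j^\mu . \tag{1}$$

All neurons are updated in parallel, and $\mathrm{Sign}(0)=1$. The dilution matrix has entries $C_{ij}\in\{0,1\}$, zero diagonal and exactly $K$ ones in each row. As in [4], it need not be symmetric. A *cue of noise $\rho$* is a pattern whose bits have been flipped independently with probability $\rho$.

We put $\Lambda=\ln(N/K)$ and let $N\to\infty$ with

$$K\to\infty,\qquad \frac{\Lambda}{\ln\ln N}\to\infty,\qquad P=\lfloor aK\log_2(N/K)\rfloor , \tag{2}$$

where $a>0$ is fixed. This covers every diverging $K$, however slow, up to any power of $N$ below the first. For the construction we fix $a<1$ and $0<\rho<1/2$. Implied constants may depend on $a$ and $\rho$, and all estimates are for large $N$. A quantity is *negligible* if it is eventually smaller than every inverse power of $N$.

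Operations on vectors in $\mathbb R^P$ are componentwise. We write $\langle v\rangle=P^{-1}\sum_\mu v^\mu$, $\|v\|=\langle v^2\rangle^{1/2}$ and $\xi_i=(\xi_i^\mu)_\mu$.

**Constants.** Let $Z$ be a standard Gaussian variable. Choose $\varepsilon\in(0,1/10)$ and $\kappa\in(0,1/4)$ with

$$a(1+\varepsilon)<(1-3\varepsilon)(1-4\varepsilon),\qquad \Pr(Z\ge4\kappa)=2^{-1-\varepsilon}. \tag{3}$$

Then set

$$c=10^{-4}a,\qquad c_0=c^2\varepsilon^2/2,\qquad \eta=\varepsilon(c_0\kappa/4)^2,$$

$$p_*=\min\Big(\rho,\frac{\kappa^4}{1000}\Big),\quad b_*=\frac{\kappa p_*}{50},\quad A=1+\frac5{(1-2\rho)p_*},\quad r=\Big\lceil\frac{2A^2}{c_0^2b_*^2}\Big\rceil .$$

The quantities that grow with $N$ are

$$T=\lceil5\ln N\rceil,\qquad B=\lceil\ln^4N\rceil,\qquad L=\lceil e^{(1-\varepsilon)\Lambda}\rceil,\qquad f=\lfloor\varepsilon\Lambda\rfloor .$$

Fix a smooth nondecreasing function $\chi$ equal to $0$ on $(-\infty,3\kappa]$ and to $1$ on $[4\kappa,\infty)$. For $0\le\tau\le1$ define

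$$H(\tau,y)=\eta+(1-\eta)\,\mathbb E\chi(y+\sqrt{1-\tau}\,Z),\qquad u=\frac{H_y}H,\qquad q=\eta\,\frac{(3\kappa-y)^2+1-\tau}{H},$$

where subscripts denote derivatives. Put $\lambda=u(0,0)$. Since $H(0,0)\ge2^{-1-\varepsilon}$ and $0<H_y(0,0)\le(2\pi)^{-1/2}$, we have $0<\lambda\le1$ and $q(0,0)\le4\eta$.

We describe a synapse $j\to i$ by the vector $z=\pm\xi_i\xi_j$ and the weight $W=\langle z\rangle/\lambda$. For either choice of sign, a retained synapse satisfies

$$\xi_i^\mu J_{ij}S_j=\lambda P\,Wz^\mu\sigma_j,\qquad \sigma_j=\xi_j^\mu S_j . \tag{4}$$

Hence all patterns are stable at neuron $i$ if the sum of $Wz$ over its synapses has positive entries.

**Architecture.** Divide the pattern indices into $r$ classes $G_\nu$, $\nu\in\mathbb Z_r$, as equally as possible. Divide the neurons in the same way into modules $(n,\nu)$, with *layer* $n\in\mathbb Z_{T+1}$ and *column* $\nu\in\mathbb Z_r$. A neuron of module $(n,\nu)$ receives

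- $K-\lceil\varepsilon K\rceil$ *storage synapses* from module $(n-1,\nu-1)$;
- $\lceil\varepsilon K\rceil$ *seed synapses* from module $(n-1,\nu)$.

Inside each module fix $B$ disjoint *blocks*, each made of $K$ disjoint *slots* of $L$ neurons. They fit because $KL\le2Ne^{-\varepsilon\Lambda}$ and $e^{\varepsilon\Lambda}$ exceeds every power of $\ln N$.

Each neuron $i$ picks a block number uniformly at random. For its $k$th synapse it examines the neurons $j$ in slot $k$ of that block of the source module. It forms $z=\pm\xi_i\xi_j$ with an independent random sign for each candidate, and keeps the first candidate that passes the test below. If none passes, the prescription *fails*, and the neuron takes the first member of this and of each remaining slot. Different neurons make their random choices independently.

**The test.** A *request* consists of a set $F$ of $f$ pattern indices, a vector $\theta$ equal to $1$ on $F$, and at most four test vectors $\phi$.

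For storage synapses all pattern indices form one *group*. For seed synapses in column $\nu$ there are two groups, $G_\nu$ and its complement. For each request, form a set $I$ by drawing two indices outside $F$ at random from each group. A candidate passes if $z=1$ on $F$ and

$$\Big|\sum_{\mu\notin F\cup I}\phi^\mu(z^\mu-\theta^\mu)\Big|\le3\Big(\sum_{\mu\notin F}(\phi^\mu)^2\Big)^{1/2}\quad\text{for each test vector }\phi . \tag{5}$$

The requests come from two procedures. In both, ties are broken at random.

*Procedure I.* Start with $\tau=0$ and $Y=0\in\mathbb R^P$. At each step evaluate $u,u_y,q_y$ at $(\tau,Y)$ and define $w>0$ by

$$\tfrac12Pw^2\langle u^2\rangle=(1-4\varepsilon)\Lambda . \tag{6}$$

Stop if $\tau+w^2>1$. Otherwise let $F$ index the $f$ smallest entries of $Y$, put $\theta=wu$ outside $F$, and use the test vectors $1,u,u_y,q_y$. With the selected synapse, update $Y\leftarrow Y+Wz$ and $\tau\leftarrow\tau+w^2$.

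*Procedure II.* The inputs are a target vector $d\ge0$, a tolerance $b$ and a number of steps $K'$. Put $\gamma=\sqrt{f/P}$. After $k$ steps, let $X$ be the sum of $Wz$ over these steps and put

$$y=1+\frac{X-kd/K'}{b}.$$

Let $F$ index the $f$ smallest entries of $y$, and set

$$v=y^{-3}1_{F^c},\qquad s=\|v-\langle v\rangle\|,\qquad \Gamma=\gamma^{-1}\langle y^{-3}1_F\rangle+s+1 .$$

The next request has test vectors $1,v$ and

$$\theta=\lambda bc\gamma+\frac{\gamma\,(v-\langle v\rangle)}{2\Gamma}\quad\text{outside }F. \tag{7}$$

**The prescription.** A neuron in column $\nu$ proceeds in three stages.

1. It selects storage synapses by Procedure I.
2. It selects its remaining storage synapses by Procedure II, with $d=(3\kappa-Y)_+$ and $b=\kappa$.
3. It selects its seed synapses by Procedure II, with $d=A1_{G_\nu}$ and $b=b_*$.

The whole network needs $O(N^2P)$ arithmetic operations and evaluations of fixed functions. This is the order needed to form the Hebb matrix directly.

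## 3 Results and Discussions

**Theorem 1.** *Assume (2) with $a<1$, and fix $0<\rho'\le\rho<1/2$. Dilute the network as in Section 2 and draw a cue of noise $\rho'$ for each pattern. For large $N$, with probability at least $1-N^{-3}$, every pattern is a fixed point of (1), and the dynamics started from each cue equals the corresponding pattern at all times $t\ge\lceil5\ln N\rceil$.*

**Theorem 2.** *Assume (2) with $a>1$. There is $\delta>0$ such that, with probability tending to one, no real coupling matrix with zero diagonal and at most $K$ nonzero entries per row has $(1-\delta)P$ or more of the patterns as fixed points.*

Theorem 1 is the main result. Theorem 2 is a standard counting argument in the manner of Cover [21], and we give it first.

*Proof of Theorem 2.* Condition on $\xi_j$ for all $j\ne1$. Homogeneous threshold functions of $K$ inputs have VC dimension $K$. By Sauer's lemma [21] they produce at most $(eP/K)^K$ output vectors on $P$ inputs. Over all choices of synapses and couplings, neuron 1 therefore has at most

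$$\binom NK\Big(\frac{eP}K\Big)^K\le e^{(1+o(1))K\Lambda}=2^{(1/a+o(1))P}$$

output vectors. The uniform vector $\xi_1$ lies within Hamming distance $\delta P$ of one of them with probability at most $2^{(1/a+h_2(\delta)-1+o(1))P}$, where $h_2$ is the binary entropy. This tends to zero for small $\delta$. ∎

For Theorem 1 we first prove that the patterns are stable. We then study one neuron with noisy inputs, and finally follow the dynamics.

### Stability of the patterns

Call a request *admissible* if $|\theta^\mu|<1$ outside $F$ and

$$\sum_{\mu\notin F}\big[(\theta^\mu)^2/2+(\theta^\mu)^4\big]\le(1-3\varepsilon)\Lambda .$$

**Lemma 1.** *For an admissible request, a uniform $z$ passes with probability at least $e^{-(1-2\varepsilon)\Lambda}$. Every $z$ that passes satisfies, for each test vector,*

$$|\langle\phi z\rangle-\langle\phi\theta\rangle|\le7\|\phi\|/\sqrt P . \tag{8}$$

*Proof.* Let $Q$ be the product law on $\{\pm1\}^P$ with mean $\theta$. By Chebyshev's inequality, $z$ passes with $Q$-probability at least $5/9$.

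Under $Q$, the variable $\ln(2^PQ(z))$ has mean

$$f\ln2+\sum_{\mu\notin F}\sum_{n\ge1}\frac{(\theta^\mu)^{2n}}{2n(2n-1)}\le(1-3\varepsilon+\varepsilon\ln2)\Lambda .$$

Its variance is at most $\sum_{\mu\notin F}(\theta^\mu)^2\le2\Lambda$, because $(1-\theta^2)\,\mathrm{artanh}^2\theta\le\theta^2$. So with $Q$-probability at least $1/4$, the vector $z$ passes and this variable exceeds its mean by at most $2\sqrt{2\Lambda}$. The uniform probability of passing is therefore at least

$$\tfrac14\exp\big[-(1-3\varepsilon+\varepsilon\ln2)\Lambda-2\sqrt{2\Lambda}\big]\ge e^{-(1-2\varepsilon)\Lambda}.$$

Since $|I|\le4$, the terms of $I$ omitted from (5) total at most $4\sqrt P\|\phi\|$ in absolute value. This gives (8). ∎

The next two lemmas are deterministic. They hold for every sequence of candidates that pass their tests.

**Lemma 2.** *The requests of Procedure I are admissible, and it stops within $(1-3\varepsilon)K$ steps. Its weights satisfy $0<W=O(K^{-1/2})$ and $\sum W^2=1+o(1)$. At the end, $d=(3\kappa-Y)_+$ satisfies $\|d\|\le c_0\kappa$ and $\max d\le c_0\kappa\sqrt K$.*

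*Proof.* Put $V=\ln H\le0$ and $\mathcal L=\partial_\tau+u\partial_y+\frac12\partial_y^2$. The functions $H$, $uH$ and $qH$ are annihilated by $\partial_\tau+\frac12\partial_y^2$. Hence

$$\mathcal Lu=0,\qquad \mathcal Lq=0,\qquad \mathcal LV=u^2/2 . \tag{9}$$

We have $H\ge\eta$, and every derivative of $H$ of positive order is $O(e^{-y^2/4})$ uniformly in $\tau$. It follows that $u$ and $u_y$ are bounded and $q_y=O(1+|y|)$. Moreover $\psi_\tau,\psi_{yy},\psi_{\tau\tau},\psi_{\tau y},\psi_{yyy}$ are bounded for each $\psi\in\{u,V,q\}$.

Let $\Delta=\langle u\rangle/\lambda-1$. Suppose that up to the current step

$$|\Delta|\le1/2,\qquad \langle q\rangle\le5\eta , \tag{10}$$

as is true at the start. By (6), $w$ is then of exact order $K^{-1/2}$, and the request is admissible. Since $H\le1$, we also have $\langle(3\kappa-Y)^2\rangle\le5$. Thus $\|q_y\|=O(1)$, and $Y\le3\kappa+4$ on $F$. As $H_y\ge0$, this gives $q_y\le2\eta(Y-3\kappa)/H\le8$ on $F$.

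Both $f/P$ and $P^{-1/2}$ are $o(w)$. So (8) gives

$$\langle\phi z\rangle=w\big(\langle\phi u\rangle+o(1)\big)\quad(\phi=1,u,u_y),\qquad \langle q_yz\rangle\le w\big(\langle q_yu\rangle+o(1)\big).$$

In particular $W=w(1+\Delta+o(1))>0$. By Taylor's formula and $z^2=1$,

$$\langle\psi(\tau+w^2,Y+Wz)\rangle-\langle\psi(\tau,Y)\rangle=w^2\big(\langle\mathcal L\psi\rangle+O(|\Delta|)+o(1)\big) \tag{11}$$

for $\psi=u,V$. The same holds with $\le$ for $\psi=q$. The error terms are uniform over the steps.

Take $\psi=u$. Initially $\Delta=0$, and $\sum w^2\le1$, so (9) and Gronwall's inequality give $\Delta=o(1)$. Taking $\psi=q$ then gives $\langle q\rangle\le4\eta+o(1)$. Thus (10) persists, and $W=w(1+o(1))$ throughout.

By (6), (9) and (11), each step raises $\langle V\rangle$ by $(1-4\varepsilon+o(1))\Lambda/P$. This average starts at or above $-(1+\varepsilon)\ln2$ and never exceeds zero. By (3) there are at most $(1-3\varepsilon)K$ steps.

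The final value of $\tau$ is $1-o(1)$, so $\sum W^2=1+o(1)$. Since $q(1,y)\ge(3\kappa-y)_+^2$ and $q_\tau$ is bounded, $\|d\|^2\le5\eta\le(c_0\kappa)^2$.

It remains to bound $\max d$. There is a constant $y_0>0$ such that $H\le2\eta$, and hence $q\ge y^2/2$, whenever $y\le-y_0$. By (10), at every step the entries of $Y$ outside $F$ are at least

$$-\max\Big(y_0,\sqrt{10\eta P/(f+1)}\Big)\ge-\sqrt{15\eta K/\varepsilon}.$$

These entries fall by at most $W=o(1)$ in the step, while the entries in $F$ rise. By induction $\min Y\ge-\sqrt{15\eta K/\varepsilon}-1$ at all times. Hence $\max d\le4\sqrt{\eta K/\varepsilon}=c_0\kappa\sqrt K$. ∎

The identity $\mathcal Lu=0$ is the martingale property of Föllmer's drift, and it explains why the Hebb rule loses nothing. It keeps $\langle u\rangle$ nearly constant, so the Hebbian weight $W$ of each selected synapse agrees with the step size $w$ that the procedure requires.

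**Lemma 3.** *Fix $b\in(0,1]$. Suppose that $d\ge0$, $\|d\|\le c_0b$, $\max d\le c_0b\sqrt K$ and $\varepsilon K\le K'\le K$. Then the requests of Procedure II are admissible, its weights satisfy $0<W\le b/\sqrt K$, and at the end $X\ge d-b$.*

*Proof.* We have $\varepsilon/2\le\gamma^2K\le\varepsilon/a$. The vector $\delta=d/(bK')$ therefore satisfies $\max\delta\le c^2\gamma$ and $\|\delta\|\le c^2\gamma^2$. We show by induction that after $k$ steps

$$\min y\ge\gamma/2,\qquad \langle y^{-2}\rangle\le1+3c\gamma^2k\le2 . \tag{12}$$

This holds at $k=0$, where $y=1$. Assume it holds at the current step.

At least half of the entries of $v$ are at most $8$. Hence $\langle v\rangle\le8+\sqrt2s$ and $\|v\|\le8\Gamma$. Each entry of $v$ is at most the average of $y^{-3}$ over $F$, so $\max v\le\Gamma/\gamma$. By (7), $|\theta|\le1/2+o(1)$ outside $F$, and $\sum_{\mu\notin F}(\theta^\mu)^2\le P\gamma^2=f$. The request is thus admissible.

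Next, $\langle\theta\rangle=\lambda bc\gamma+O(\gamma^2)$ and $P^{-1/2}=o(\gamma)$. So (8) gives

$$w:=W/b=c\gamma(1+o(1))\le K^{-1/2}.$$

Using (8) for $v$, and the inequality $s^2/(2\Gamma)\ge s-\Gamma/2$, we also get

$$\langle y^{-3}z\rangle\ge\langle y^{-3}1_F\rangle+\frac{\gamma s^2}{2\Gamma}-o(\gamma\Gamma)\ge\gamma\Big(\frac\Gamma3-1\Big).$$

The step changes $y$ by $wz-\delta$, whose entries are at most $2c\gamma$ in absolute value. The entries in $F$ rise. By (12), the entries outside $F$ start at or above $\gamma/\sqrt2$. Thus $\min y\ge\gamma/2$ persists.

For any vector $g\ge0$, splitting over $F$ and its complement gives

$$\langle y^{-3}g\rangle\le\gamma\Gamma\max g+8\Gamma\|g\|.$$

In particular $\langle y^{-3}\delta\rangle\le9c^2\gamma^2\Gamma$ and $\langle y^{-4}\rangle\le14\Gamma$. For $|h|\le y/2$ we have $(y+h)^{-2}\le y^{-2}-2hy^{-3}+48h^2y^{-4}$. The increase of $\langle y^{-2}\rangle$ is therefore at most

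$$-2w\gamma\Big(\frac\Gamma3-1\Big)+(18+192\cdot14)c^2\gamma^2\Gamma\le2w\gamma\le3c\gamma^2,$$

because $c\le10^{-4}$. This proves (12). At $k=K'$, positivity of $y$ gives $X\ge d-b$. ∎

Lemma 3 applies to the second stage by Lemma 2, and to the third stage by the choice of $r$. For a given neuron, the candidates $z$ in each slot are independent, uniform, and independent of the earlier slots. By Lemma 1, the prescription fails at that neuron with probability at most

$$\zeta=K\exp(-e^{\varepsilon\Lambda}),$$

which is negligible.

From now on, $Y$ denotes the sum of $Wz$ over all storage synapses of a neuron, and $X$ the sum over its seed synapses. Barring failure, a neuron in column $\nu$ has $0<W=O(K^{-1/2})$ at every synapse, and

$$Y\ge2\kappa,\qquad \tfrac12\le\sum_{\rm storage}W^2\le2,\qquad X\ge A1_{G_\nu}-b_*,\qquad \sum_{\rm seed}W^2\le b_*^2 . \tag{13}$$

In particular $Y+X\ge\kappa$. So all patterns are fixed points, except with probability at most $N\zeta$.

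### One neuron with noisy inputs

Fix a pattern $\mu$. Consider an *ideal neuron* of column $\nu$, for which each $z_k$ is drawn uniformly from the vectors passing the $k$th test. Its storage sequence and its seed sequence are each invariant in law under permutations of the pattern indices that preserve the respective groups.

The definition of $W$ gives $\langle Y\rangle=\lambda\sum_{\rm storage}W^2\le2$. Likewise $\langle X\rangle\le b_*^2$, and then $X\ge-b_*$ gives $\langle|X|\rangle\le3b_*$. By the symmetry,

$$\mathbb EY^\mu\le2,\qquad \mathbb E|X^\mu|\le6b_*\ \ (\mu\notin G_\nu),\qquad \mathbb E|X^\mu|\le6rb_*\ \ (\mu\in G_\nu). \tag{14}$$

During retrieval, the error probability of an input may depend on its bits in all the patterns. Let $e,e':\{\pm1\}^P\to[0,1]$ be even functions describing this dependence. Put $e_k=e$ for storage synapses and $e_k=e'$ for seed synapses. Take $x$ uniform on the cube and $U_1,\dots,U_K$ uniform on $[0,1]$, independent of each other and of the selection. Define

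$$\sigma_k=1-2\cdot1\{U_k<e_k(xz_k)\},\qquad h=\sum_kW_kz_k^\mu\sigma_k,$$

$$\Psi_\nu[e,e'](x)=\Pr(h<0\mid x)+\tfrac12\Pr(h=0\mid x).$$

For functions on the cube, $|\cdot|_p$ denotes the $L^p$ norm under the uniform law. The next lemma shows that errors correlated with the other patterns are harmless.

**Lemma 4.** *Let $p,p'\in[0,1]$ be constants with $|e-p|_1\le s$ and $|e'-p'|_1\le s$, where $s\le1$. Let $h^*$ be the field obtained from the same random variables with $p,p'$ in place of $e,e'$. Then, uniformly in $0<\delta\le1$,*

$$\Pr(|h-h^*|\ge\delta)=O\big(\delta^{-4}(s^{3/2}+s/K)\big). \tag{15}$$

*Proof.* Let $\mathbb E_k$ be the expectation given $x$, the earlier $z$'s and $U$'s, and the first $k$ tests. For a set $S$ of pattern indices put $z^S=\prod_{\mu'\in S}z^{\mu'}$. We use Bonami's hypercontractive inequality [22] for the Fourier coefficients of a function on the cube:

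$$\sum_S\vartheta^{|S|}\hat g(S)^2\le|g|_{1+\vartheta}^2,\qquad0\le\vartheta\le1 . \tag{16}$$

Fix $k$. Call a union of its groups, including the empty union, a *corner*. There are at most four corners. Let $j(S)$ be the Hamming distance from $S$ to the nearest one.

Let $\beta(S)$ stand for either $\mathbb E_kz_k^S$ or $\mathbb E_k[W_kz_k^S]/W_{\max}$, where $W_{\max}=O(K^{-1/2})$ is a deterministic bound on the weights. We claim that for $S\ne\emptyset$,

$$\mathbb E\beta(S)^2=O(K^{-1})\ \text{ if }j(S)=1,\qquad \mathbb E\beta(S)^2=O(K^{-2})\ \text{ otherwise}. \tag{17}$$

If $j(S)=0$, then $S$ contains two indices of $I$. The test ignores these coordinates and $W_k$ is linear in $z_k$, so $\beta(S)=0$.

Now let $j=j(S)\ge1$ and $n=\min(j,\lfloor\Lambda\rfloor)$. The numbers $\beta(S)$ are the Fourier coefficients of a function bounded in absolute value by $1_{\mathcal A}/\pi$. Here $\mathcal A$ is the set of vectors that pass, and $\pi\ge e^{-\Lambda}$ is its measure. Multiply this function by the character of a corner. Apply (16) with $\vartheta=j/\Lambda$ if $j\le\Lambda$, and Parseval's identity otherwise. Summing over the corners gives

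$$\sum_{S':\,j(S')=j}\beta(S')^2\le4(e^2\Lambda/n)^n .$$

Each group has at least $P/(2r)$ elements. The orbit of $S$ under permutations preserving the groups thus has at least $(P/(2rn))^n$ members. Since $\mathbb E\beta(S)^2$ is constant on the orbit, it is at most $4(2re^2\Lambda/P)^n$. As $\Lambda/P=O(1/K)$, this proves (17).

Let $\varphi_k$ be $e-p$ or $e'-p'$, according to the type of synapse $k$. Write $h-h^*=2\sum_kD_k$ with $D_k=W_kz_k^\mu(\sigma_k-\sigma_k^*)/2$. Then

$$\mathbb E_kD_k=-x^\mu\,\mathbb E_k[W_kg(xz_k)],\qquad g(x)=x^\mu\varphi_k(x).$$

The function $g$ is odd, so $\hat g(\emptyset)=0$. Also $|g|_2^2\le s$. Applying (16) with $\vartheta=1/3$ at each corner gives

$$\sum_{j(S)=1}\hat g(S)^2\le12|g|_{4/3}^2\le12s^{3/2}.$$

Because $x$ is independent of the selection, Parseval's identity and (17) yield $\mathbb E(\mathbb E_kD_k)^2=O(K^{-2}(s^{3/2}+s/K))$. By Minkowski's inequality,

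$$\mathbb E\Big(\sum_k\mathbb E_kD_k\Big)^2=O(s^{3/2}+s/K). \tag{18}$$

Next, $\mathbb E_kD_k^2\le W_{\max}^2\,\mathbb E_k|\varphi_k(xz_k)|$. Parseval's identity and (17), applied to $|\varphi_k|$, give

$$\mathbb E\big(\mathbb E_k|\varphi_k(xz_k)|\big)^2\le s^2+O(s/K).$$

Since $xz_k$ is uniform, we also have $\mathbb ED_k^4=O(s/K^2)$. The martingale Rosenthal inequality [23] now gives

$$\mathbb E\Big(\sum_k(D_k-\mathbb E_kD_k)\Big)^4=O\Big(\mathbb E\Big(\sum_k\mathbb E_kD_k^2\Big)^2+\sum_k\mathbb ED_k^4\Big)=O(s^2+s/K). \tag{19}$$

Markov's inequality applied to (18) and (19) proves (15). ∎

For $p=p'=0$ we have $h^*=Y^\mu+X^\mu\ge\kappa$. Consequently

$$\big|\Psi_\nu[e,e']\big|_1=O(s^{3/2}+s/K)\qquad\text{if }|e|_1,|e'|_1\le s\le1. \tag{20}$$

When its two arguments are constant, $\Psi_\nu$ is constant. We can therefore define deterministic numbers by

$$p_{0,\nu}=\rho',\qquad p_{t+1,\nu}=\Psi_\nu[p_{t,\nu-1},p_{t,\nu}].$$

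They describe a wave of retrieval that starts in the column whose class contains $\mu$.

**Lemma 5.** *For large $N$ and all $t\ge0$, we have $\max_\nu p_{r+t,\nu}\le2^{-t}p_*$.*

*Proof.* Number the columns so that $\mu\in G_0$. Let the input error rates be $p,p'$, and split the field as $h=h_1+h_2$ into its storage and seed parts. Given the $z_k$, these are sums of independent variables with means $(1-2p)Y^\mu$ and $(1-2p')X^\mu$. Their variances are at most $2$ and $b_*^2$.

Consider any part of the field whose inputs have error rates at most $\bar p\le p_*$. Given the $z_k$, its variance is at most $12\bar p$ and its fourth central moment is at most $432\bar p^2+O(\bar p/K)$. Since $p_*\le\kappa^4/1000$,

$$\Pr(\text{this part differs from its conditional mean by at least }\kappa)\le\bar p/2 . \tag{21}$$

*The seed column.* Let $\nu=0$ and $p'\le\rho$, with $p$ arbitrary. The conditional mean of $h_2$ is at least $(1-2\rho)(A-1)=5/p_*$. By (14), the rest of the field has expected absolute value at most $2+\sqrt2+b_*\le5$. Hence $\Pr(h\le0)\le p_*\le\rho$. By induction, $p_{t,0}\le p_*$ for all $t\ge1$.

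*The other columns.* Let $\nu\ne0$ and $p\le p_*$, with $p'$ arbitrary. The conditional mean of $h_1$ is at least $3\kappa/2$, and $\mathbb E|h_2|\le7b_*$ by (14). By (21),

$$\Pr(h\le0)\le p_*/2+14b_*/\kappa\le p_* .$$

Thus $p_{t,\nu}\le p_*$ for $t\ge\nu+1$ and $0\le\nu<r$.

*Decay.* If $p,p'\le\bar p\le p_*$, the conditional mean of $h$ is at least $3\kappa/2-b_*\ge\kappa$ in every column. By (21), the largest error rate is at least halved at each step from time $r$ on. ∎

### The dynamics of the network

*Proof of Theorem 1.* Fix a pattern $\mu$ and a layer $n_0$. All estimates below are uniform in both. At time $t\le T$ we observe layer $n_0+t$, and for a neuron $i$ in it we put $\sigma_i=\xi_i^\mu S_i(t)$. The observed layers are distinct.

Let $\mathcal F_t$ be generated by the cue on layer $n_0$, the patterns on layers $n_0,\dots,n_0+t$, and the random choices of the neurons in layers $n_0+1,\dots,n_0+t$. Let $\mathcal F_{-1}$ be trivial. The state observed at time $t$ is $\mathcal F_t$-measurable.

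Given $\mathcal F_{t-1}$, the pairs $(\xi_i,\sigma_i)$ in layer $n_0+t$ are independent, because each depends only on the bits and random choices of its own neuron. They are identically distributed within a module, and $\xi_i$ is uniform. For $i$ in column $\nu$ define the even function

$$e_{t,\nu}(x)=\Pr\big(\sigma_i=-1\mid\xi_i\in\{x,-x\},\ \mathcal F_{t-1}\big).$$

In particular $e_{0,\nu}=\rho'$.

*Step 1: reduction to the ideal neuron.* Each neuron picks its block at random, so $e_{t+1,\nu}$ is an average of $B$ functions with values in $[0,1]$, one for each block number. Each depends only on the pairs $(\xi_j,\sigma_j)$ in that block of the two source modules. Given $\mathcal F_{t-1}$, these $B$ functions are independent and identically distributed.

To find their mean, fix $\xi_i=x$. Given $\mathcal F_{t-1}$, the candidates are independent and their vectors $z=\pm x\xi_j$ are uniform. A candidate from column $\nu'$ with vector $z$ has $\sigma_j=-1$ with probability $e_{t,\nu'}(xz)$. The tests look only at the vectors $z$. With infinitely long slots we would therefore obtain exactly the ideal neuron, and finite slots alter the outcome with probability at most $\zeta$. By (4), after averaging over $\pm x$,

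$$\Big|\mathbb E[e_{t+1,\nu}(x)\mid\mathcal F_{t-1}]-\Psi_\nu[e_{t,\nu-1},e_{t,\nu}](x)\Big|\le\zeta . \tag{22}$$

The $L^1$ distance of $e_{t+1,\nu}$ from its conditional mean has conditional expectation at most $B^{-1/2}$. Changing one block changes this distance by at most $1/B$. By the bounded differences inequality [24], it exceeds $B^{-1/2}+B^{-1/4}$ with probability at most $e^{-2\sqrt B}$, which is negligible. Hence there is an event $\mathcal G$, whose complement has negligible probability, on which

$$\big|e_{t+1,\nu}-\Psi_\nu[e_{t,\nu-1},e_{t,\nu}]\big|_1\le3/\ln N\qquad\text{for all }t<T\text{ and all }\nu . \tag{23}$$

*Step 2: bounded times.* We first show that for each fixed $t$ the numbers $p_{t,\nu}$ stay bounded away from $0$ and $1$ as $N\to\infty$. This holds for $t=0$. Suppose it holds at time $t$, and let $h^*$ be the field defining $p_{t+1,\nu}$.

Given the $z_k$, the variance of $h^*$ is bounded above and away from zero by (13), and its summands are $O(K^{-1/2})$. By the Berry–Esseen theorem, its conditional distribution function is within $O_t(K^{-1/2})$ of a Gaussian one. By (14), its conditional mean is bounded in $L^1$. So each sign of $h^*$ has probability bounded away from zero, which continues the induction. The same approximation gives

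$$\Pr(|h^*|\le\delta)=O_t(\delta+K^{-1/2}).$$

Put $s_t=\max_\nu|e_{t,\nu}-p_{t,\nu}|_1$. The fields $h$ and $h^*$ of Lemma 4 have the same nonzero sign unless $|h^*|\le\delta$ or $|h-h^*|\ge\delta$. On $\mathcal G$, therefore, for every $\delta\in(0,1]$,

$$s_{t+1}\le3/\ln N+O_t(\delta+K^{-1/2})+O(\delta^{-4}s_t).$$

We have $s_0=0$. Letting first $N\to\infty$ and then $\delta\to0$, we find by induction that $s_t=o(1)$ uniformly on $\mathcal G$, for each fixed $t$.

*Step 3: removal of all errors.* Let $\Xi_t=\sum_\nu|e_{t,\nu}|_1$. By (20) there is a constant $s_*\in(0,1)$ such that

$$\sum_\nu\big|\Psi_\nu[e_{t,\nu-1},e_{t,\nu}]\big|_1\le\Xi_t/4\qquad\text{whenever }\Xi_t\le s_* . \tag{24}$$

By Lemma 5 and Step 2, there is a constant $t_0$ with $\Xi_{t_0}\le s_*$ on $\mathcal G$. By (23) and (24), $\Xi_t\le s_*$ on $\mathcal G$ for all $t_0\le t\le T$. For $t_0\le t<T$, (22) and (24) then give

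$$\mathbb E\Xi_{t+1}\le\tfrac14\mathbb E\Xi_t+r\Pr(\mathcal G^c)+r\zeta .$$

The last two terms are negligible and $5\ln4>6$. Hence $\mathbb E\Xi_T\le N^{-6}$.

Each neuron of layer $n_0+T$ is thus wrong at time $T$ with probability at most $N^{-6}$. Since $n_0$ was arbitrary, this holds for every neuron. Sum over the $N$ neurons and the $P\le N$ patterns, and add the probability $N\zeta$ that the prescription fails. The total is at most $N^{-3}$. Outside this event every trajectory equals its pattern at time $T$, and by (13) it remains there. ∎

### Comparison with keeping the strongest synapses

The usual signal-to-noise calculation [6, 8] shows how the rule of [4] behaves at the same load. Fix a neuron $i$ and let $M_j=\sum_\mu\xi_i^\mu\xi_j^\mu$. These sums are independent, and $\Pr(M_j^2>2Px)=e^{-x(1+o(1))}$ for $1\ll x\ll P$, with the upper bound $2e^{-x}$ for all $x$. It follows that, in probability, the $K$ largest $M_j^2$ add up to $(2+o(1))KP\Lambda$ and each is $o(KP\Lambda)$.

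Given the sums, the products $\xi_i^\mu\xi_j^\mu$ for a fixed $\mu$ are independent with means $M_j/P$. By the central limit theorem, a given bit of a stored pattern is unstable with probability tending to

$$\Pr\big(Z>\sqrt{2\ln2/a}\,\big).$$

This is positive for every $a>0$, and it is about 12% when $a$ is close to one. Under the prescription of Section 2, with high probability no bit is unstable.

## 4 Conclusion

We have shown that the optimally diluted Hopfield Model has critical capacity

$$\alpha_c=(1+o(1))\log_2\frac NK$$

for error-free recall in the regime (2), at every noise level below one half. The capacity per synapse diverges with the dilution, in contrast to the estimate $1.6$ of [4]. It also exceeds the value $(4/\pi)\ln(N/K)$ predicted in [8] for retrieval with errors. By Theorem 2, no other choice of connections or couplings does better for exact storage.

The result is asymptotic. Its constants are far from optimized, and it gives no numerical prediction at the sizes simulated in [4]. It concerns asymmetric connections, parallel updating and random noise. The optimal capacity under symmetric dilution, or under errors placed by an adversary, is not settled here.
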